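\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}_1}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Extremals for the Singular Moser-Trudinger Inequality\\ on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha>0$, $\beta\in[0,n)$ and $\alpha/\alpha_n+\beta/n\le 1$. Csat\'o, Roy and Nguyen proved that
$$
\sup_{\|\nabla u\|_{L^n}\le 1}\int_\Omega\frac{e^{\alpha|u|^{n/(n-1)}}-1}{|x|^\beta}\,dx,
$$
taken over functions with zero boundary values, is attained if $\Omega\subset\re^n$ is bounded and smooth. We show that for $n\ge3$ it is attained on every open set on which it is finite, and we characterize these sets. For $n=2$ this statement is false, and we determine exactly when all maximizing sequences are precompact. In every dimension the extremals are bounded by a constant independent of $\Omega$. Finally, existence persists if $e^s$ is lowered at infinity to $(1-a/s)e^s$ with $a<\frac n2\sum_{k=1}^{n-1}k^{-2}$, and this constant is optimal.
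\end{abstract}

\section{Introduction}

Let $n\ge2$ and $q=n/(n-1)$. Write $\alpha_n=n\omega_{n-1}^{1/(n-1)}$, where $\omega_{n-1}$ is the area of the unit sphere, and assume that
\begin{equation}\label{eq:range}
\alpha>0,\qquad 0\le\beta<n,\qquad \frac{\alpha}{\alpha_n}+\frac\beta n\le1 .
\end{equation}
Equivalently, $0<\alpha\le\kappa:=(n-\beta)\omega_{n-1}^{1/(n-1)}$. For a bounded open set $\Omega\subset\re^n$ the functional
$$
F_\Omega(u)=\int_\Omega\big(e^{\alpha|u|^q}-1\big)\,d\mu,\qquad d\mu=|x|^{-\beta}dx,
$$
is bounded on the unit ball of $W_0^{1,n}(\Omega)$. This is due to Trudinger \cite{Tr} and Moser \cite{Mo} for $\beta=0$, and to Adimurthi-Sandeep \cite{AS} for $\beta>0$.

For $\beta=0$, extremal functions were found by Carleson-Chang \cite{CC} on balls, by Flucher \cite{Fl} on bounded planar domains and by Lin \cite{Lin} in higher dimensions. For $\beta>0$ and $n=2$ see Csat\'o-Roy \cite{CR}, Yang-Zhu \cite{YZ} and Iula-Mancini \cite{IM}. Our starting point is the theorem of Csat\'o-Roy-Nguyen \cite{CRN}: for all $n\geq2$ and all parameters \eqref{eq:range}, an extremal exists if $\Omega$ is bounded and smooth. An anisotropic version was given by Lu-Shen-Xue-Zhu \cite{LSXZ}. Uniqueness on the disk has recently been proved by Li-Sun \cite{LS} and extended to singular weights by Guo-Liu \cite{GL}. All these results concern bounded domains. For unbounded domains and $\beta=0$, Battaglia-Mancini \cite{BM} showed that the inequality (with a truncated exponential if $n\ge3$) is equivalent to the Poincar\'e inequality, and they found an extremal on the planar strip.

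The aim of this paper is to remove all hypotheses on $\Omega$. For an open set $\Omega$ let $\cD(\Omega)$ consist of those $u\in W^{1,n}_{loc}(\re^n)$ for which there are $u_i\in C_c^\infty(\Omega)$ with $u_i\to u$ in $L^n_{loc}(\re^n)$ and $\nabla u_i\to\nabla u$ in $L^n(\re^n)$. If $|\Omega|<\infty$, this space is $W^{1,n}_0(\Omega)$. Set $\cB(\Omega)=\{u\in\cD(\Omega):\|\nabla u\|_{L^n}\le1\}$ and
$$
F_\Omega^{\sup}=\sup_{u\in\cB(\Omega)}F_\Omega(u),\qquad P_p(\Omega)=\sup_{u\in\cB(\Omega)}\int_\Omega|u|^p\,d\mu\quad(1\le p<\infty).
$$
By Fatou's lemma both suprema may be computed on $C_c^\infty(\Omega)$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\Omega\subset\re^n$ be any nonempty open set and assume \eqref{eq:range}. Then
\begin{equation}\label{eq:twosided}
\alpha P_q(\Omega)\le F_\Omega^{\sup}\le C(n)\,\alpha P_q(\Omega).
\end{equation}
If $n\ge3$ and $F_\Omega^{\sup}<\infty$, there exists $u\in\cB(\Omega)$, $u\ge0$, with $F_\Omega(u)=F_\Omega^{\sup}$.
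\end{theorem}

The theorem covers all open sets of finite measure, however irregular and wherever the origin lies (Lemma \ref{lem:compact}). It also covers sets with $\mu(\Omega)=\infty$. For instance, on the slab $\{|x_n|<1\}$ with $n\ge3$, the Poincar\'e and H\"older inequalities give $P_q<\infty$ for $\beta>n-2$, whereas $\mu(\Omega)=\infty$ for $\beta\le n-1$.

In the plane, finiteness does not imply attainment. Let $F_\Omega^\infty=\lim_{R\to\infty}F^{\sup}_{\Omega\setminus\overline{B_R}}$, where the supremum for the empty set is $0$.

\begin{theorem}\label{thm:plane}
Let $n=2$ and assume \eqref{eq:range}. In (a) and (b) let $\Omega$ be a nonempty open set with $F_\Omega^{\sup}<\infty$.

(a) Every maximizing sequence has a subsequence converging in $\cD(\Omega)$ to an extremal if and only if $F_\Omega^\infty<F_\Omega^{\sup}$.

(b) The supremum is attained on every nonempty open subset of $\Omega$ if and only if the embedding $\cD(\Omega)\subset L^2(\mu)$ is compact. This holds in particular if $\mu(\Omega)<\infty$.

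(c) There is a simply connected domain on which the supremum is finite and not attained.
\end{theorem}

When $F_\Omega^\infty=F_\Omega^{\sup}$ both outcomes occur: compare (c) with the strip in \cite{BM}. Our estimates do not depend on the domain, and this leads to a universal bound.

\begin{theorem}\label{thm:bound}
Let $n\ge2$ and assume \eqref{eq:range}. There is $C=C(n,\alpha,\beta)$ such that $\|u\|_{L^\infty}\le C$ for every extremal $u$ on every nonempty open set $\Omega$ with $F^{\sup}_\Omega<\infty$.
\end{theorem}

Next we ask how far the exponential can be lowered. Set
$$
a_n=\frac n2\sum_{k=1}^{n-1}\frac1{k^2},\qquad\text{so that }\ a_2=1,\quad a_3=\tfrac{15}8,\quad a_4=\tfrac{49}{18}.
$$

\begin{theorem}\label{thm:threshold}
Let $n\ge2$ and $0\le\beta<n$. Let $f:[0,\infty)\to\re$ be continuous with $e^{-s}f(s)\to1$ as $s\to\infty$, and consider
\begin{equation}\label{eq:supf}
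\sup_{u\in\cB(\Omega)}\int_\Omega f(\kappa|u|^q)\,d\mu .
\end{equation}

(a) Let $1\le p<\infty$. Suppose that $0\le f(s)\le Cs^{p/q}$ near $0$ and that, for some $a<a_n$,
$$
f(s)\ge\Big(1-\frac as\Big)e^s\qquad\text{for all large }s .
$$
If $\cD(\Omega)$ embeds compactly in $L^p(\mu)$, in particular if $\mu(\Omega)<\infty$, then \eqref{eq:supf} is finite and attained.

(b) For every $a>a_n$ there is $L=L(n,a)>a$ with the following property. If $f=0$ on $[0,L]$ and $0\le f(s)\le(1-a/s)e^s$ for $s>L$, then \eqref{eq:supf} is not attained on any ball centered at the origin.
\end{theorem}

Thus $a_n$ cannot be replaced in (a) by a larger number. Part (a) applies, for example, to $e^s-\sum_{k=0}^{N}s^k/k!$ for every $N$, and to $e^s-1-\lambda s^\gamma$ for every $\gamma>1$ and $\lambda\in\re$.

For $n=2$ and $\beta=0$ the threshold is known, by Thizy \cite{Th} on smooth bounded domains and by Ibrahim-Masmoudi-Nakanishi-Sani \cite{IMNS} on the disk, where the next term is also computed. Power perturbations in the plane are treated by Chen-Jiang-Lu-Zhu \cite{CJLZ}. In higher dimensions Li \cite{Li} obtained extremals for certain polynomial perturbations, but we know of no earlier determination of the threshold for $n\ge3$. We do not treat the borderline case $a=a_n$, and we prove (b) only for balls.

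As in \cite{Fl,Lin,CRN}, the proof transplants functions between a ball and $\Omega$. There are two main differences.
\smallskip

\textit{1.} We use no Green's function. We transplant along all functions whose flux through each level set is at most a fixed constant, and replace the conformal inradius by an isocapacitary quantity. Every admissible function of norm less than one can be reparametrized, after truncation, into this class, by a device of Maz'ya \cite[Chapter 2]{Ma}. Hence no regularity theory for the $n$-Laplacian is needed, and the point of concentration never has to be located.
\smallskip

\textit{2.} On the ball we expand the Carleson-Chang level to the next order. The constant $a_n$ appears as a variance. The upper bound uses an entropy identity, which is close in spirit to the Gibbs principle and the deficit decomposition of \cite{LS}.

\section{Notations and Definitions}

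Throughout, $H=\sum_{k=1}^{n-1}1/k$ and $\Omega_R=\Omega\setminus\overline{B_R}$. We often use that $q-1=q/n=1/(n-1)$. The letters $c,C$ denote positive constants which may change from line to line.
\smallskip

$-$ Suppose $P_p(\Omega)<\infty$ for some $p$. The Poincar\'e inequality on balls gives $\|u\|_{W^{1,n}(B_R)}\le C_R\|\nabla u\|_{L^n}$ on $\cD(\Omega)$. So $\cD(\Omega)$, normed by $\|\nabla u\|_{L^n}$, is a reflexive Banach space embedded in $L^p(\mu)$. By Rellich's theorem, bounded sequences have subsequences converging weakly, almost everywhere, and in $L^r(B_R,\mu)$ for all finite $r,R$.
\smallskip

$-$ We use the following standard facts. If $u\in\cD(\Omega)$, then $\nabla u=0$ almost everywhere on the preimage of any null set. If moreover $\psi$ is Lipschitz and $\psi(0)=0$, then $\psi(u)\in\cD(\Omega)$ and $\nabla\psi(u)=\psi'(u)\nabla u$.
\smallskip

$-$ It is convenient to replace $u$ by $\kappa^{1/q}|u|$. Accordingly we define
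$$
E(u)=\kappa^{1-n}\int|\nabla u|^n,\qquad E(u;s,t)=\kappa^{1-n}\int_{\{s<u<t\}}|\nabla u|^n,
$$
$$
\cA(\Omega)=\{u\in\cD(\Omega):u\ge0,\ E(u)\le1\},\qquad J_f(u)=\int_\Omega f(u^q)\,d\mu,\qquad S_f(\Omega)=\sup_{\cA(\Omega)}J_f .
$$
Then \eqref{eq:supf} equals $S_f(\Omega)$. We also put $Q_p=\sup_{\cA(\Omega)}\int u^pd\mu=\kappa^{p/q}P_p(\Omega)$.
\smallskip

$-$ We write $\theta=\alpha/\kappa\in(0,1]$. For $f(s)=e^{\theta s}-1$ we drop the index $f$, so that $F_\Omega^{\sup}=S(\Omega)$ and
$$
J(u)=\int_\Omega g(u)\,d\mu,\qquad g(u)=e^{\theta u^q}-1 .
$$
The function $g$ is convex, and $S(\Omega)\ge\theta Q_q$.
\smallskip

$-$ $\cW$ is the set of nondecreasing, locally absolutely continuous $w:[0,\infty)\to\re$ with $w(0)=0$ and $\int_0^\infty\dot w^n\le1$. By H\"older's inequality $w(t)^q\le t$.

\section{Functions of Bounded Flux}

The first lemma is the functional form of the weighted isoperimetric inequality of \cite{ABCMP} that is used in \cite{CRN}. We include the short known proof.

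\begin{lemma}\label{lem:sobolev}
Let $\varphi\in W^{1,n}_{loc}(\re^n)$ be bounded, with $\nabla\varphi\in L^n$ and $\mu(\{\varphi\ne0\})<\infty$. Then
$$
\kappa^{1/q}\|\varphi\|_{L^q(\mu)}\le\int|\nabla\varphi|\,|x|^{-\beta/q}dx .
$$
\end{lemma}

\begin{proof}
The right side is finite by H\"older's inequality. Put $b=1-\beta/n$, $y=|x|^{b-1}x$ and $\tilde\varphi(y)=\varphi(x)$. Then $dy=b\,d\mu$ and $|\nabla\tilde\varphi(y)|\le b^{-1}|x|^{\beta/n}|\nabla\varphi(x)|$. Hence $\tilde\varphi\in W^{1,1}(\re^n)$, the origin being removable. Now apply the sharp Sobolev inequality $\alpha_n^{1/q}\|\tilde\varphi\|_{L^q}\le\|\nabla\tilde\varphi\|_{L^1}$ and note that $b\alpha_n=\kappa$.
\end{proof}

Let $u\in\cD(\Omega)$ and $m(t)=\mu(\{u>t\})$, and suppose $m(t)<\infty$ for some $t>0$. Apply the lemma to $\min\{(u-t)_+,h\}$ and use H\"older's inequality. This gives, for $h>0$,
\begin{equation}\label{eq:level}
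h^q\,m(t+h)\le E(u;t,t+h)^{q-1}\big(m(t)-m(t+h)\big).
\end{equation}

\begin{definition}
Let $\cG(\Omega)$ be the set of nonnegative $G\in\cD(\Omega)$ such that $E(G;s,t)\le t-s$ for all $0\le s<t$. For $t>0$ set
$$
M(t)=e^t\sup_{G\in\cG(\Omega)}\mu(\{G>t\}).
$$
\end{definition}

On a smooth bounded domain, $\cG(\Omega)$ contains the truncations of $\kappa$ times the $n$-Green's function. For that function the following monotonicity was proved in \cite{CRN}.

\begin{proposition}\label{prop:mono}
Suppose $Q_p<\infty$ for some $p$. For every $G\in\cG(\Omega)$ the function $t\mapsto e^t\mu(\{G>t\})$ is nonincreasing on $(0,\infty)$. Consequently $M$ is finite and nonincreasing. Moreover $M(1)\le eQ_p$.
\end{proposition}

\begin{proof}
Since $t^{-1/n}\min\{G,t\}\in\cA(\Omega)$, we have $m(t):=\mu(\{G>t\})\le t^{-p/q}Q_p$. This gives finiteness and the bound for $M(1)$. By \eqref{eq:level}, $(1+h)m(t+h)\le m(t)$. Using this $k$ times with $h/k$ in place of $h$ and letting $k\to\infty$, we get $e^hm(t+h)\le m(t)$.
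\end{proof}

We write $M(\infty)=\lim_{t\to\infty}M(t)$.

\section{Some Preliminary Results}

Part (b) of the next lemma is known, see \cite{Ma} and \cite{BR}. It is the source of the difference between $n=2$ and $n\ge3$, because $q<n$ exactly when $n\ge3$.

\begin{lemma}\label{lem:compact}
Let $1\le p<\infty$.

(a) If $P_p(\Omega)<\infty$, the embedding $\cD(\Omega)\subset L^p(\mu)$ is compact if and only if $P_p(\Omega_R)\to0$ as $R\to\infty$.

(b) If $P_p(\Omega)<\infty$ and $p<n$, the embedding is compact.

(c) If $\mu(\Omega)<\infty$, in particular if $|\Omega|<\infty$, then $P_p(\Omega)<\infty$ and the embedding is compact.
\end{lemma}

\begin{proof}
Suppose $P_p(\Omega_R)>c>0$ for all $R$. Then there are $\varphi_k\in\cB(\Omega)\cap C_c^\infty(\Omega)$ with disjoint supports and $\int|\varphi_k|^pd\mu>c$, so the embedding is not compact. Testing with $\varphi_1+\dots+\varphi_N$ gives $cN\le P_p(\Omega)N^{p/n}$ for all $N$, which is impossible if $p<n$.

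Conversely, let $u_i\in\cB(\Omega)$ tend weakly to $0$. Let $\eta_R$ be a smooth cutoff which vanishes near $\overline{B_R}$ and equals $1$ outside $B_{2R}$, with $0\le\eta_R\le1$ and $|\nabla\eta_R|\le2/R$. Then $\eta_Ru_i\in\cD(\Omega_R)$, $\|\nabla(\eta_Ru_i)\|_{L^n}\le1+o(1)$, and $(1-\eta_R)u_i\to0$ in $L^p(\mu)$. So $\limsup_i\int|u_i|^pd\mu\le P_p(\Omega_R)$. This proves (a) and (b).

For (c) let $u\in\cB(\Omega)\cap C_c^\infty(\Omega)$ and $\gamma\ge1$. Lemma \ref{lem:sobolev} for $|u|^\gamma$ and H\"older's inequality give
$$
\kappa^{1/q}\|u\|^\gamma_{L^{\gamma q}(\mu)}\le\gamma\,\|u\|_{L^{\gamma q}(\mu)}^{\gamma-1}\,\mu(\Omega)^{1/(\gamma q)} .
$$
Hence $P_p(\Omega)\le C(n,p,\beta)\mu(\Omega)$ for $p\ge q$, and by H\"older's inequality for all $p$. Apply this also to $\Omega_R$ and use (a).
\end{proof}

\begin{lemma}\label{lem:X}
On $(0,1)$ with Lebesgue measure, the function $X(z)=(n-1)\log(1-z^{q-1})$ has mean $-(n-1)H$ and satisfies $\frac{q(q-1)}2\operatorname{Var}X=a_n$.
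\end{lemma}

\begin{proof}
The distribution function of $-X/(n-1)$ is $(1-e^{-x})^{n-1}$. This is the law of the largest of $n-1$ independent standard exponential variables. It is therefore the law of a sum of independent exponential variables with means $1,\frac12,\dots,\frac1{n-1}$. Finally $q(q-1)(n-1)^2=n$.
\end{proof}

The next lemma is a variant of the level set estimates of Moser \cite{Mo} and Adams \cite{Ad}.

\begin{lemma}\label{lem:pair}
Let $w\in\cW$ and $d(t)=t-w(t)^q\geq 0$. There is $c=c(n)>0$ such that for all $0<s<t$
\begin{equation}\label{eq:pair}
d(t)\ge c(t-s)\qquad\text{or}\qquad d(s)\ge c\min\{s,t-s\}.
\end{equation}
Consequently, for $\lambda\ge0$ and $k\geq 0$,
\begin{equation}\label{eq:moser}
\int_{\{d>\lambda\}}e^{-d}\,dt\le C(n)(1+\lambda)e^{-\lambda},\qquad\int_0^\infty d^ke^{-d}\,dt\le C(n,k).
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality $\int_0^s\dot w^n\ge(1-d(s)/s)^{n-1}\ge1-(n-1)d(s)/s$. Therefore
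$$
t^{1/q}-d(t)t^{-1/n}\le w(t)\le s^{1/q}+\Big(\frac{(n-1)d(s)}s\Big)^{1/n}(t-s)^{1/q}.
$$
Since $t^{1/q}-s^{1/q}\ge t^{-1/n}(t-s)/q$, we obtain
$$
\frac{t-s}q\le d(t)+\Big(\frac{(n-1)\,t\,d(s)}s\Big)^{1/n}(t-s)^{1/q}.
$$
One of the two terms on the right is at least half of the left side. As $s(t-s)/t\ge\frac12\min\{s,t-s\}$, this gives \eqref{eq:pair}. It follows that $\{d\le\lambda\}\setminus[0,\lambda/c]$ has diameter at most $\lambda/c$. So $|\{d\le\lambda\}|\le2\lambda/c$, which implies \eqref{eq:moser}.
\end{proof}

\section{The Case of a Ball}

If $\Omega=B_R$ and $u(x)=w\big((n-\beta)\log(R/|x|)\big)$, then
\begin{equation}\label{eq:radial}
E(u)=\int_0^\infty|\dot w|^n\,dt,\qquad J_f(u)=\mu(B_R)\int_0^\infty f(w^q)e^{-t}\,dt .
\end{equation}
In these variables the concentration level of \cite{CC} is $e^H$. The next two propositions give its first correction, from below and from above. The test functions are built from the usual Liouville bubble.

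\begin{proposition}\label{prop:lower}
For large $T$ there are Lipschitz functions $w_T\in\cW$ such that $w_T(t)\le CT^{-1/n}t$ for all $t$, $w_T(t)^q\ge cT$ for $t\ge T/2$, and, for every $a\ge0$,
$$
\int_{T/2}^\infty\Big(1-\frac a{w_T^q}\Big)e^{w_T^q-t}\,dt\ge e^H\Big(1+\frac{a_n-a+o(1)}T\Big)\qquad\text{as }T\to\infty .
$$
\end{proposition}

\begin{proof}
Define
$$
y(t)=\frac1{1+e^{(t-T)/(n-1)}},\qquad\phi(t)=\int_0^ty,\qquad A=\int_0^\infty y^n,\qquad w_T=A^{-1/n}\phi .
$$
Then $w_T\in\cW$. We denote by $\epsilon$ any term which is $O(e^{-cT})$, uniformly in $t$. From $\dot y=-y(1-y)/(n-1)$ we find
$$
\phi=T+(n-1)\log(1-y)+\epsilon,\qquad A=(n-1)\int_0^{y(0)}\frac{\xi^{n-1}}{1-\xi}\,d\xi=T-(n-1)H+\epsilon .
$$
The pointwise bounds follow, because $y\le1$ everywhere and $y\ge\frac12$ on $[0,T]$.

Put $z=y^{n-1}$ and $\psi=\phi-A=X(z)+(n-1)H+\epsilon$. Then
$$
w_T^q=A\Big(1+\frac\psi A\Big)^q=A+q\psi+R,\qquad\text{with }R\ge0\text{ by convexity}.
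$$
Using $t-T=(n-1)\log\frac{1-y}y$ we obtain
$$
A+q\psi-t=H+\log\big(y^{n-1}(1-y)\big)+\epsilon=H+\log(-\dot z)+\epsilon .
$$
So the integral in question is at least
$$
e^{H+\epsilon}\int_0^{z(T/2)}(1+R)\Big(1-\frac a{w_T^q}\Big)dz,\qquad\text{where }z(T/2)=1-\epsilon .
$$
On this interval $A[(1+R)(1-a/w_T^q)-1]\ge-aA/w_T^q\ge-C$. For fixed $z$ the left side tends to $\frac{q(q-1)}2(X(z)+(n-1)H)^2-a$. Fatou's lemma and Lemma \ref{lem:X} complete the proof.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $a>a_n$ there is $L_0\ge2a$ such that for all $L\ge L_0$ and all $w\in\cW$
$$
Z:=\int_{\{w^q>L\}}\Big(1-\frac a{w^q}\Big)e^{w^q-t}\,dt<e^H .
$$
\end{proposition}

\begin{proof}
Suppose that $Z\ge e^H$ along a sequence of pairs $(w,L)$ with $L\to\infty$. We omit the index. Limits are taken along the sequence, and constants do not depend on the index. With $d=t-w^q$, define the probability density
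$$
\rho=\frac1Z\,\mathbf 1_{\{w^q>L\}}\Big(1-\frac a{w^q}\Big)e^{-d}\le e^{-d}.
$$

\textit{Step 1 (localization).} By \eqref{eq:moser} there are a constant $\lambda_0$ and a point $T_0$ with $w(T_0)^q>L$ and $d(T_0)\le\lambda_0$. In particular $T_0\to\infty$. Applying \eqref{eq:pair} with $T_0$ as one of the two points, we get
$$
d(t)\ge c|t-T_0|-C\quad\text{for }t\ge T_0/2,\qquad d(t)\ge ct-C\quad\text{for }t\le T_0/2 .
$$
Let $t_1<T_0$ be a point with $w(t_1)=1$. H\"older's inequality on $(0,t_1)$ and on $(t_1,T_0)$ gives
$$
t_1^{1-n}\le1-\frac{(w(T_0)-1)^n}{T_0^{n-1}}\le1-\Big(1-\frac{\lambda_0}{T_0}-T_0^{-1/q}\Big)^n\le CT_0^{-1/q}.
$$
So $t_1\ge cT_0^{1/n}$. Since $\rho=0$ on $(0,t_1)$, these estimates show that $\int|t-T_0|^4\rho\le C$. Also $\int d^4\rho\le C$ by \eqref{eq:moser}. Hence $\int|w^q-T_0|^4\rho\le C$.

Now define
$$
T=\Big(\int w\rho\Big)^q,\qquad\phi=T^{1/n}w,\qquad\psi=\phi-T .
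$$
From $|w-T_0^{1/q}|\le T_0^{-1/n}|w^q-T_0|$ we deduce that $T=T_0+O(1)$ and
\begin{equation}\label{eq:moments}
\int\psi\rho=0,\qquad\int\psi^4\rho\le C .
\end{equation}
We have $w^q=T(1+\psi/T)^q$, and $|(1+x)^q-1-qx-\frac{q(q-1)}2x^2|\le C|x|^3$ for $x\ge-1$. Therefore
\begin{equation}\label{eq:jensen}
\int w^q\rho=T+\frac{q(q-1)}{2T}\int\psi^2\rho+O(T^{-2}).
\end{equation}

\textit{Step 2 (two deficits).} Let $m(t)=\int_t^\infty\rho$ and $\sigma=m-m^q$. Both $\rho$ and $\sigma$ are positive exactly on the half line $\{w^q>L\}$. Define
$$
D_1=\int_{\{w^q>L\}}\Big(\sigma-\rho-\rho\log\frac\sigma\rho\Big)dt,\qquad D_2=\int_0^\infty\big(m^q+(q-1)\dot\phi^n-qm\dot\phi\big)\,dt .
$$
We use the elementary inequalities $\log x\le2(\sqrt x-1)$ and $x^n-y^n-ny^{n-1}(x-y)\ge|x-y|^n$ for $x,y\ge0$, the latter with $x=\dot\phi$ and $y=m^{q-1}$. They give
\begin{equation}\label{eq:deficits}
D_1\ge\int(\sqrt\sigma-\sqrt\rho)^2,\qquad D_2\ge(q-1)\int|\dot\phi-m^{q-1}|^n .
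\end{equation}
By Lemma \ref{lem:X}, $\int\rho\log\sigma=\int_0^1\log(z-z^q)\,dz=-1-H$. Hence
$$
-\int\rho\log\rho=H+\int(m-m^q)-D_1 .
$$
Since $\int m\dot\phi=\int\phi\rho=T$ and $\int\dot\phi^n\le T$, we have $\int m^q\ge T+D_2$. Moreover $\int t\rho=\int m$, and $\int w^{-q}\rho\ge1/T$ by Jensen's inequality. The definition of $\rho$ now yields
$$
H\le\log Z=\int\rho\Big[w^q-t+\log\Big(1-\frac a{w^q}\Big)-\log\rho\Big]\le H+\int w^q\rho-T-\frac aT-D_1-D_2 .
$$
Combining this with \eqref{eq:jensen}, we find
\begin{equation}\label{eq:key}
a+T(D_1+D_2)\le\frac{q(q-1)}2\int\psi^2\rho+o(1).
\end{equation}
In particular $D_1,D_2\to0$.

\textit{Step 3 (the variance).} For $z\in(0,1)$ let $t(z)$ be the unique point with $m(t(z))=z$, and put $\Psi(z)=\psi(t(z))$. The law of $\Psi$ on $(0,1)$ is the law of $\psi$ under $\rho\,dt$.

Fix $0<z_1<z_2<1$ and let $I=(t(z_2),t(z_1))$. On $I$ we have $\sigma\ge c(z_1,z_2)>0$. By \eqref{eq:deficits} and $\int\rho=1$, the integral $\int_I\sigma$ is bounded. Hence $|I|$ is bounded, $\int_I|\sigma-\rho|\to0$ and $\int_I|\dot\phi-m^{q-1}|\to0$. Consequently
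$$
\Psi(z_1)-\Psi(z_2)=\int_I\dot\phi=\int_I\frac{m^{q-1}}\sigma\,\rho+o(1)=\int_{z_1}^{z_2}\frac{z^{q-1}}{z-z^q}\,dz+o(1)=X(z_1)-X(z_2)+o(1).
$$
By \eqref{eq:moments} and Vitali's theorem,
$$
\int\psi^2\rho=\frac12\int_0^1\!\!\int_0^1\big(\Psi(z_1)-\Psi(z_2)\big)^2dz_1dz_2\longrightarrow\operatorname{Var}X .
$$
So \eqref{eq:key} and Lemma \ref{lem:X} give $a\le a_n$, a contradiction.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:threshold} (b))]
Take $L=L_0$ from Proposition \ref{prop:upper}. By \eqref{eq:radial} and Proposition \ref{prop:lower} with $a=0$, we have $S_f(B_R)\ge e^H\mu(B_R)$.

The function $h(s)=\mathbf 1_{\{s>L\}}(1-a/s)e^s$ is nondecreasing and $f\le h$. Let $u\in\cA(B_R)$. Its Schwarz symmetrization $u^*$ belongs to $\cA(B_R)$ by the P\'olya-Szeg\H{o} inequality. The Hardy-Littlewood inequality, \eqref{eq:radial} and Proposition \ref{prop:upper} give $J_f(u)\le J_h(u)\le J_h(u^*)<e^H\mu(B_R)$.
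\end{proof}

\section{Ball to Domain Construction}

In this section and the next, $\Omega$ is any open set with $Q_p<\infty$ for some $p$.

\begin{proposition}\label{prop:b2d}
Let $w\in\cW$ be Lipschitz. Then $w\circ G\in\cA(\Omega)$ for every $G\in\cG(\Omega)$. If $f\ge0$ is continuous and $0<T\le\infty$, then
$$
\sup_{G\in\cG(\Omega)}J_f(w\circ G)\ge M(T)\int_0^Tf(w^q)e^{-t}\,dt .
$$
\end{proposition}

\begin{proof}
The image under $G$ of the measure $\kappa^{1-n}|\nabla G|^ndx$ is at most $dt$. Thus $E(w\circ G)\le\int\dot w^n\le1$.

Let $T<\infty$ and $m(t)=\mu(\{G>t\})$. For $0<s<t\le T$, Proposition \ref{prop:mono} gives
$$
m(s)-m(t)\ge e^tm(t)(e^{-s}-e^{-t})\ge e^Tm(T)(e^{-s}-e^{-t}).
$$
So on $(0,T]$ the image of $\mu$ under $G$ is at least $e^Tm(T)e^{-t}dt$. Integrate $f(w^q)$ and take the supremum over $G$. The case $T=\infty$ follows by letting $T\to\infty$.
\end{proof}

\begin{corollary}\label{cor:strict}
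If $f$ satisfies the hypotheses of Theorem \ref{thm:threshold} (a) and $M(\infty)>0$, then $S_f(\Omega)>e^HM(\infty)$.
\end{corollary}

\begin{proof}
We may assume $a\ge0$. The function $f$ is bounded below and is nonnegative near $0$. Since $w_T(t)\le CT^{-1/n}t$, we get $f(w_T(t)^q)\ge0$ for $t\le cT^{1/n}$. Hence for all $G\in\cG(\Omega)$ and large $T$
$$
J_{f_-}(w_T\circ G)\le C\mu(\{G>cT^{1/n}\})\le CM(1)e^{-cT^{1/n}}=o(1/T).
$$
Proposition \ref{prop:b2d} for $f_+$ and Proposition \ref{prop:lower} then give
$$
S_f(\Omega)\ge e^HM(\infty)\Big(1+\frac{a_n-a}T\Big)-o(1/T).
$$
It remains to take $T$ large.
\end{proof}

\section{Domain to Ball Construction}

\begin{lemma}\label{lem:factor}
Let $u\in\cA(\Omega)$ with $E(u)<1$. There is $w\in\cW$, an increasing bijection of $[0,\infty)$, such that $\mu(\{u>w(t)\})\le M(t)e^{-t}$ for all $t>0$.
\end{lemma}

\begin{proof}
The image under $u$ of $\kappa^{1-n}|\nabla u|^ndx$ is absolutely continuous. Call its density $\nu_0$, and put
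$$
\nu(s)=\nu_0(s)+(1-E(u))e^{-s},\qquad\tau(s)=\int_0^s\nu^{1-q}.
$$
Then $\int_0^\infty\nu=1$, and $\tau$ is locally Lipschitz with $\tau'>0$ almost everywhere. H\"older's inequality gives $\tau(s)\ge s^q$. So $\tau$ is a bijection of $[0,\infty)$, and $w=\tau^{-1}$ is locally absolutely continuous. Since $\int\dot w^n=\int(\tau')^{1-n}=\int\nu=1$, we have $w\in\cW$.

For $N>0$ let $G=\tau(\min\{u,N\})\in\cD(\Omega)$. As $(\tau')^n\nu=\tau'$,
$$
E(G;s,t)\le\int_{w(s)}^{w(t)}(\tau')^n\nu_0\le\int_{w(s)}^{w(t)}\tau'=t-s .
$$
Thus $G\in\cG(\Omega)$. Finally $\{u>w(t)\}=\{G>t\}$ if $N>w(t)$.
\end{proof}

\begin{proposition}\label{prop:d2b}
For all $L>0$ and $u\in\cA(\Omega)$,
$$
\int_{\{u^q>L\}}e^{u^q}d\mu\le M(L)\sup_{w\in\cW}\int_{\{w^q>L\}}e^{w^q-t}\,dt .
$$
\end{proposition}

\begin{proof}
Replacing $u$ by $\sigma u$ and letting $\sigma\uparrow1$, we may assume $E(u)<1$. Take $w$ from Lemma \ref{lem:factor}. For $s\ge L$ define $t_s$ by $w(t_s)^q=s$. Then $t_s\ge s\ge L$, so
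$$
\mu(\{u^q>s\})\le M(L)e^{-t_s}=M(L)\int_{\{w^q>s\}}e^{-t}\,dt .
$$
The layer cake formula gives the claim.
\end{proof}

\begin{corollary}\label{cor:tails}
Let $u\in\cA(\Omega)$.

(a) $\int_{\{u>1\}}e^{u^q}d\mu\le C(n)\,Q_p$.

(b) There is $L_1=L_1(n)>a_n+1$ such that for all $L\ge L_1$
$$
\int_{\{u^q>L\}}e^{u^q}d\mu\le\Big(1-\frac{a_n+1}L\Big)^{-1}e^HM(L).
$$

(c) If $E(u;0,1)\ge\delta\in(0,1)$, then $\int_{\{u>1\}}e^{ru^q}d\mu\le CQ_p$, where $r>1$ and $C$ depend only on $n$ and $\delta$.
\end{corollary}

\begin{proof}
Part (a) follows from Proposition \ref{prop:d2b}, \eqref{eq:moser} and $M(1)\le eQ_p$. Part (b) follows from Propositions \ref{prop:d2b} and \ref{prop:upper}.

For (c) note that $v=(1-\delta)^{-1/n}(u-1)_+\in\cA(\Omega)$. Choose $r>1$ with $r(1-\delta)^{q/n}<1$. Then $ru^q\le v^q+C$. Now use (a) for $v$ on $\{v>1\}$, and $\mu(\{u>1\})\le Q_p$ on the remaining set.
\end{proof}

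\section{Proof of the Main Results}

We first record how to pass to the limit. Let $f$ be continuous, with $|f(s)|\le Cs^{p/q}$ near $0$ and $|f(s)|\le Ce^s$ everywhere, and let $Q_p<\infty$. By Corollary \ref{cor:tails} (a), $J_{|f|}$ is bounded on $\cA(\Omega)$. If $u_i,u\in\cA(\Omega)$ and $u_i\to u$ almost everywhere and in $L^p(\mu)$, then
\begin{equation}\label{eq:limit}
\limsup_{i\to\infty}J_f(u_i)\le J_f(u)+\mathcal T,\qquad\mathcal T=\lim_{L\to\infty}\limsup_{i\to\infty}\int_{\{u_i^q>L\}}|f(u_i^q)|\,d\mu .
\end{equation}
Indeed, let $\mu(\{u^q=L\})=0$, which holds for all but countably many $L$. Then $\mathbf 1_{\{u_i^q\le L\}}f(u_i^q)$ converges almost everywhere and is dominated by $C_Lu_i^p$. So it converges in $L^1(\mu)$, and we let $L\to\infty$.

\begin{proof}[Proof (Theorem \ref{thm:threshold} (a))]
We have just seen that $S_f(\Omega)<\infty$. Let $u_i\in\cA(\Omega)$ be a maximizing sequence. We may assume that $u_i\to u\in\cA(\Omega)$ weakly, almost everywhere and in $L^p(\mu)$, and that $E(u_i;0,1)$ converges. If $\mathcal T=0$, then $u$ is an extremal by \eqref{eq:limit}.

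Suppose $\mathcal T>0$. By Corollary \ref{cor:tails} (c) we must have $E(u_i;0,1)\to0$. So $\min\{u_i,1\}\to0$ in $\cD(\Omega)$, and $u=0$. Now \eqref{eq:limit} and Corollary \ref{cor:tails} (b) give $S_f(\Omega)\le\mathcal T\le e^HM(\infty)$. In particular $M(\infty)>0$, and this contradicts Corollary \ref{cor:strict}.
\end{proof}

For the exponential itself we exclude concentration uniformly in the domain.

\begin{proposition}\label{prop:uniform}
There are $\varepsilon>0$, $r>1$ and $C$, depending only on $n$ and $\theta$, with the following property. If $0<S=S(\Omega)<\infty$, $u\in\cA(\Omega)$ and $J(u)\ge(1-\varepsilon)S$, then
\begin{equation}\label{eq:higher}
\int_{\{u>1\}}e^{r\theta u^q}d\mu\le CS .
\end{equation}
\end{proposition}

\begin{proof}
Recall that $Q_q\le S/\theta$. If $\theta<1$, take $r=1/\theta$ and use Corollary \ref{cor:tails} (a).

Let $\theta=1$. By Proposition \ref{prop:lower} with $a=\frac12$, there are a Lipschitz $w\in\cW$ and $T_1<\infty$, depending only on $n$, such that
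$$
K:=\int_0^{T_1}\big(e^{w^q}-1\big)e^{-t}\,dt>e^H .
$$
Fix $L\ge\max\{T_1,L_1\}$ and $\varepsilon>0$ with $(1-(a_n+1)/L)^{-1}e^H\le(1-2\varepsilon)K$. By Proposition \ref{prop:b2d}, $S\ge KM(T_1)\ge KM(L)$. So Corollary \ref{cor:tails} (b) gives $\int_{\{u^q>L\}}e^{u^q}d\mu\le(1-2\varepsilon)S$. It follows that
$$
\varepsilon S\le\int_{\{u^q\le L\}}g(u)\,d\mu\le e^L\int\min\{u,1\}^q\,d\mu\le e^LE(u;0,1)^{q/n}S .
$$
Thus $E(u;0,1)\ge\delta(n)>0$, and Corollary \ref{cor:tails} (c) applies.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:main})]
We have $\alpha P_q(\Omega)=\theta Q_q\le S(\Omega)$. For the upper bound assume $Q_q<\infty$. Since $e^{\theta s}-1\le\theta(e^s-1)$, Corollary \ref{cor:tails} (a) gives, for $u\in\cA(\Omega)$,
$$
J(u)\le\theta(e-1)\int_{\{u\le1\}}u^q\,d\mu+\theta\int_{\{u>1\}}e^{u^q}d\mu\le C(n)\,\theta Q_q .
$$
This proves \eqref{eq:twosided}.

Let $n\ge3$ and $S(\Omega)<\infty$. Then $q<n$, so by Lemma \ref{lem:compact} (b) a maximizing sequence has a subsequence converging weakly, almost everywhere and in $L^q(\mu)$ to some $u\in\cA(\Omega)$. By \eqref{eq:higher} we have $\mathcal T=0$ in \eqref{eq:limit}. Hence $J(u)=S(\Omega)$.
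\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:bound})]
Let $u\in\cA(\Omega)$ satisfy $J(u)=S=S(\Omega)$. Constants in this proof depend only on $n$ and $\theta$.

\textit{Step 1.} The number $\lambda=\int g'(u)u\,d\mu$ is finite by \eqref{eq:higher}, and $\lambda\ge S$ by convexity. For $\psi\in\cA(\Omega)$, convexity also gives $0\ge J(\psi)-J(u)\ge\int g'(u)(\psi-u)\,d\mu$. By homogeneity,
\begin{equation}\label{eq:EL}
\int g'(u)|\psi|\,d\mu\le\lambda E(\psi)^{1/n}\qquad\text{for all }\psi\in\cD(\Omega).
\end{equation}
Let $t\ge1$ and $h>0$. Put $\varphi=\min\{(u-t)_+,h\}$ and $E_0=E(u;t,t+h)$. Then $u-\varphi\ge0$ and $E(u-\varphi)^{1/n}\le1-E_0/n$. So \eqref{eq:EL} with $\psi=u-\varphi$ gives
$$
SE_0\le\lambda E_0\le n\int g'(u)\varphi\,d\mu\le nh\int_{\{u>t\}}g'(u)\,d\mu .
$$

\textit{Step 2.} Let $r_1=(1+r)/2$ and $z(t)=\mu(\{u>t\})/S$. By \eqref{eq:higher}, $\int_{\{u>1\}}g'(u)^{r_1}d\mu\le CS$. H\"older's inequality therefore gives $E_0\le Ch\,z(t)^{1-1/r_1}$. Inserting this in \eqref{eq:level}, we obtain
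$$
z(t+h)\le\frac{C_0}h\,z(t)^{1+\gamma},\qquad\gamma=(q-1)(1-1/r_1)>0 .
$$
Moreover $z(1)\le Q_q/S\le1/\theta$. We conclude by Stampacchia's iteration. Put $z_k=2^{-k}/\theta$, $t_0=1$ and $t_{k+1}=t_k+2C_0z_k^\gamma$. By induction $z(t_k)\le z_k$. Hence $u\le\lim_kt_k$ almost everywhere, and this limit is finite and depends only on $n$ and $\theta$.
\end{proof}

\section{The Planar Case}

In this section $n=q=2$ and $S_\infty=\lim_{R\to\infty}S(\Omega_R)=F^\infty_\Omega$. Since $g(\sigma s)\le\sigma^2g(s)$ for $0\le\sigma\le1$, every open set $U$ with $S(U)<\infty$ satisfies
\begin{equation}\label{eq:homog}
J(v)\le E(v)S(U)\qquad\text{for all }v\in\cA(U).
\end{equation}

\begin{proof}[Proof (Theorem \ref{thm:plane})]
(a) Write $S=S(\Omega)$. If $S_\infty=S$, there is a maximizing sequence $u_i\in\cA(\Omega_i)$. It tends to $0$ almost everywhere, so no subsequence converges to an extremal.

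Now let $S_\infty<S$, and let $u_i\in\cA(\Omega)$ be a maximizing sequence with $u_i\to u$ weakly and almost everywhere. By \eqref{eq:higher} and Vitali's theorem, $g(u_i)\to g(u)$ in $L^1(B_{2R},\mu)$ for every $R$. Also $\int g'(u_i)u_i\,d\mu\le C$ for large $i$. Fix $0<\sigma<1$ and take the cutoff $\eta_R$ from the proof of Lemma \ref{lem:compact}. By convexity,
$$
J(u_i)\le J(\sigma u_i)+C(1-\sigma)\le\int_{B_{2R}}g(u_i)\,d\mu+J(\sigma\eta_Ru_i)+C(1-\sigma).
$$
We have $\int u_i^2|\nabla\eta_R|^2dx\le CR^{\beta-2}Q_2$, which tends to $0$ as $R\to\infty$. By weak lower semicontinuity of the Dirichlet integral on $B_R$,
$$
\limsup_{R\to\infty}\limsup_{i\to\infty}E(\eta_Ru_i)\le1-E(u).
$$
In particular $\sigma\eta_Ru_i\in\cA(\Omega_R)$ if first $R$ and then $i$ are large. Apply \eqref{eq:homog}, and let $i\to\infty$, $R\to\infty$ and $\sigma\to1$, in this order. We obtain
$$
S\le J(u)+(1-E(u))S_\infty\le E(u)S+(1-E(u))S_\infty .
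$$
Hence $E(u)=1$ and $J(u)=S$, and the convergence is strong. For a sequence that changes sign, apply this to $|u_i|$. The weak limit of $u_i$ is then an extremal of full norm, so the convergence is again strong.
\smallskip

(b) \textit{Step 1.} Suppose the embedding is compact. Then it is compact for every open $U\subset\Omega$. So $F_U^\infty=0$ by Lemma \ref{lem:compact} (a) and \eqref{eq:twosided}, and part (a) gives an extremal. The last assertion of (b) is Lemma \ref{lem:compact} (c).

\textit{Step 2.} Let $U$ be bounded and open, and put $U^s=U\cap\{x_1<s\}$. We claim that the nondecreasing function $s\mapsto S(U^s)$ is continuous. It is continuous from the left, because test functions have compact support.

Let $s_i\downarrow s$. We may assume that all $U^{s_i}$ are nonempty. By Step 1 there are extremals $u_i\in\cA(U^{s_i})$, and they satisfy \eqref{eq:higher} uniformly in $i$. So along a subsequence $J(u_i)\to J(u)$, where the weak limit $u\in\cA(U)$ vanishes on $\{x_1>s\}$. The one dimensional Poincar\'e inequality gives
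$$
\int_{\{s-h<x_1<s\}}u^2\le h^2\int_{\{s-h<x_1<s\}}|\nabla u|^2 .
$$
Cutting off in the variable $x_1$ therefore shows that $u\in\cA(U^s)$. Thus $\lim_iS(U^{s_i})\le S(U^s)$, which proves the claim.

\textit{Step 3.} Suppose the embedding is not compact. By Lemma \ref{lem:compact} (a) and \eqref{eq:twosided} we can fix $0<\ell<S_\infty$. There are bounded open sets $U_j\subset\Omega$, $j\geq1$, lying in pairwise disjoint closed annuli, with $S(U_j)>\ell$. By Step 2 there are open sets $V_j\subset U_j$ with $S(V_j)=(1-2^{-j})\ell$. Let $V=\bigcup_jV_j$. For $u\in\cA(V)$, \eqref{eq:homog} gives
$$
J(u)\le\sum_jE(u\mathbf 1_{V_j})(1-2^{-j})\ell<\ell .
$$
So $S(V)=\ell$, and this value is not attained.
\smallskip

(c) First let $\beta=0$ and $0<\alpha\le4\pi$. Consider $\Sigma=\re\times(-1,1)$ and $\Sigma_+=(k,\infty)\times(-1,1)$. The Poincar\'e inequality and \eqref{eq:twosided} give $S(\Sigma)<\infty$. Translating test functions shows that $S(\Sigma_+)=S(\Sigma)$.

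An extremal $u\in\cA(\Sigma_+)$ would thus be an extremal for $\Sigma$, with $E(u)=1$. By \eqref{eq:EL}, the linear functional $\psi\mapsto\int g'(u)\psi$ on the Hilbert space $\cD(\Sigma)$ would attain its norm at $u$. Then $-\Delta u$ is a positive multiple of $g'(u)\ge0$ in $\Sigma$. As $u$ vanishes on an open subset of $\Sigma$, the strong maximum principle gives $u=0$. This is a contradiction.

For general $\beta$ put $b=1-\beta/2$, so that $\alpha\le4\pi b\le4\pi$. Choose $k>0$ so large that $|\arg\zeta|<b\pi$ on $\Sigma_+\subset\mathbb C$. The map $\zeta\mapsto\zeta^{1/b}$ sends $\Sigma_+$ conformally onto a simply connected domain $\Omega$. It preserves the Dirichlet integral and pulls $\mu$ back to $b^{-2}$ times Lebesgue measure. So the problem on $\Omega$ is equivalent to the unweighted problem on $\Sigma_+$ with the same $\alpha$. Its supremum is finite and not attained.
\end{proof}

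\begin{thebibliography}{99}

\bibitem{Ad} Adams D.R., A sharp inequality of J. Moser for higher order derivatives, \textit{Ann. of Math.}, 128 (1988), 385--398.

\bibitem{AS} Adimurthi, Sandeep K., A singular Moser-Trudinger embedding and its applications, \textit{NoDEA Nonlinear Differential Equations Appl.}, 13 (2007), 585--603.

\bibitem{ABCMP} Alvino A., Brock F., Chiacchio F., Mercaldo A., Posteraro M.R., Some isoperimetric inequalities on $\re^N$ with respect to weights $|x|^\alpha$, \textit{J. Math. Anal. Appl.}, 451 (2017), 280--318.

\bibitem{BM} Battaglia L., Mancini G., Remarks on the Moser-Trudinger inequality, \textit{Adv. Nonlinear Anal.}, 2 (2013), 389--425.

\bibitem{BR} Brasco L., Ruffini B., Compact Sobolev embeddings and torsion functions, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34 (2017), 817--843.

\bibitem{CC} Carleson L., Chang S.-Y.A., On the existence of an extremal function for an inequality of J. Moser, \textit{Bull. Sci. Math.}, 110 (1986), 113--127.

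\bibitem{CJLZ} Chen L., Jiang R., Lu G., Zhu M., Existence and nonexistence of extremals for Trudinger-Moser inequalities with $L^p$ type perturbation on any bounded planar domains, arXiv:2506.23076.

\bibitem{CR} Csat\'o G., Roy P., Extremal functions for the singular Moser-Trudinger inequality in 2 dimensions, \textit{Calc. Var. Partial Differential Equations}, 54 (2015), 2341--2366.

\bibitem{CRN} Csat\'o G., Roy P., Nguyen V.H., Extremals for the singular Moser-Trudinger inequality via $n$-harmonic transplantation, \textit{J. Differential Equations}, 270 (2021), 843--882.

\bibitem{Fl} Flucher M., Extremal functions for the Trudinger-Moser inequality in 2 dimensions, \textit{Comment. Math. Helv.}, 67 (1992), 471--497.

\bibitem{GL} Guo K., Liu Y., Unique positive extremals and sharp stability constants for singular Moser-Trudinger inequalities, arXiv:2610.38592.

\bibitem{IMNS} Ibrahim S., Masmoudi N., Nakanishi K., Sani F., Sharp threshold nonlinearity for maximizing the Trudinger-Moser inequalities, \textit{J. Funct. Anal.}, 278 (2020); arXiv:1902.00958.

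\bibitem{IM} Iula S., Mancini G., Extremal functions for singular Moser-Trudinger embeddings, \textit{Nonlinear Anal.}, 156 (2017), 215--248.

\bibitem{LS} Li J., Sun W., A dual variational principle for the Moser-Trudinger inequality: existence, uniqueness and stability of extremals, arXiv:2610.25375.

\bibitem{Li} Li Y., Remarks on the extremal functions for the Moser-Trudinger inequalities, arXiv:math/0504317.

\bibitem{Lin} Lin K.C., Extremal functions for Moser's inequality, \textit{Trans. Amer. Math. Soc.}, 348 (1996), 2663--2671.

\bibitem{LSXZ} Lu G., Shen Y., Xue J., Zhu M., Weighted anisotropic isoperimetric inequalities and existence of extremals for singular anisotropic Trudinger-Moser inequalities, \textit{Adv. Math.} (2024).

\bibitem{Ma} Maz'ya V., \textit{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Mo} Moser J., A sharp form of an inequality by N. Trudinger, \textit{Indiana Univ. Math. J.}, 20 (1971), 1077--1092.

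\bibitem{Th} Thizy P.-D., When does a perturbed Moser-Trudinger inequality admit an extremal?, \textit{Anal. PDE}, 13 (2020); arXiv:1802.01932.

\bibitem{Tr} Trudinger N.S., On imbeddings into Orlicz spaces and some applications, \textit{J. Math. Mech.}, 17 (1967), 473--483.

\bibitem{YZ} Yang Y., Zhu X., Blow-up analysis concerning singular Trudinger-Moser inequalities in dimension two, \textit{J. Funct. Anal.}, 272 (2017), 3347--3374.

\end{thebibliography}

\end{document}
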